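\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Beyond asymmetry in random graphs]{Beyond asymmetry in random regular\\ and sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random regular graph, random graph, endomorphism, retract, core, rigid graph}

\begin{document}

\begin{abstract}
A graph is \emph{rigid} if the identity is its only endomorphism. Random $d$-regular graphs on $n$ vertices are known to have no nontrivial automorphism for $3\le d\le n-4$. We show that, throughout this range, they are asymptotically almost surely either rigid or retract onto a shortest odd cycle. For $d\ge 6$ only the first case occurs, while for $d=4$ the probability of being rigid tends to $\eu^{-9/2}$. This extends the theorems of Bollob\'as, McKay and Wormald, and Kim, Sudakov, and Vu to endomorphisms.

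We also describe the core of a binomial random graph below the threshold for being a core, which was recently found by Wang. For constant average degree greater than one, the core is a shortest odd cycle or is the $2$-core minus a number of vertices that is bounded in probability. If the average degree tends to infinity, however slowly, the core is exactly the $2$-core.
\end{abstract}

\maketitle

\section{Introduction}

Let $d<n$ be positive integers with $dn$ even. The \emph{random regular graph} $G_{n,d}$ is chosen uniformly among the $d$-regular graphs on $V=\{1,\ldots,n\}$. The \emph{binomial random graph} $G(n,p)$ contains each possible edge on $V$ independently with probability $p$. A property holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$. The automorphisms of both models are well understood. Erd\H{o}s and R\'enyi~\cite{ER} showed that almost all graphs are \emph{asymmetric}, i.e., have a trivial automorphism group. Wright~\cite{Wri} found the threshold for this property, and Linial and Mosheiff~\cite{LM} proved that the $2$-core stays asymmetric below the threshold as long as $np\to\infty$. Following Bollob\'as~\cite{Bol} and McKay and Wormald~\cite{MW}, Kim, Sudakov, and Vu~\cite{KSV} answered a question of Wormald by showing that $G_{n,d}$ is a.a.s.\ asymmetric for all $3\le d\le n-4$.

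Less is known about endomorphisms. A graph is a \emph{core} if it has only bijective endomorphisms, and it is \emph{rigid} if it is an asymmetric core. Almost all graphs are rigid, see~\cite{KR,HN}. Bonato and Pra\l at~\cite{BP} proved that $G(n,p)$ is a.a.s.\ a core for $n^{-1/3}\log^2n<p<1-\log^2n/n$, and Wang~\cite{Wang} recently showed that the threshold for being a core is the one for minimum degree two. For regular graphs, even the existence of rigid examples of every large degree was asked only in 2018, by van der Zypen~\cite{vdZ}. It was established by Knauer and Puig i Surroca~\cite{KP} through explicit constructions. To our knowledge, the following question has remained open for random regular graphs, and for supercritical binomial graphs below Wang's threshold:
\begin{quote}
What is the core of a random graph?
\end{quote}
The answer cannot simply mirror the one for automorphisms. For instance, a random cubic graph contains a triangle with probability bounded away from zero, and then Brooks' theorem provides a retraction onto that triangle.

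Our answer parallels the work of Garc\'ia-Marco and Knauer~\cite{GK}, who showed that a non-bipartite generalized Petersen graph is a core unless it retracts onto a shortest odd cycle. They first exclude the odd cycle. Then they use symmetry to spread the core over the graph, and they discard the last candidate because a short path leaving it would need a short image inside it. Our proof has a similar outline, with expansion in the place of symmetry. The last step corresponds to the statement that, in a graph with few short cycles, a retract has a very small edge boundary (Lemma~\ref{lem:boundary}).

Our first main result is that the same dichotomy holds in $G_{n,d}$ for all $3\le d\le n-4$, and that $G_{n,d}$ is a.a.s.\ rigid if $d\ge6$ (Theorem~\ref{thm:regular}). For $d=4$ we obtain the limiting probability of rigidity. For $d\in\{3,5\}$ we reduce it to a colouring problem, which we do not solve. As a corollary, for fixed $d\ge3$ and $g\ge6$ almost all pairs of $d$-regular graphs of girth $g$ and equal order are mutually rigid (Corollary~\ref{cor:girth}). This complements the mutually rigid families of prescribed odd girth in~\cite{KP}.

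Our second main result concerns $G(n,d/n)$ (Theorem~\ref{thm:binomial}). For fixed $d>1$, its core is a shortest odd cycle or contains all but boundedly many vertices of the $2$-core. Homomorphisms to odd cycles in this range were studied by Frieze and Pegden~\cite{FP} and by Gishboliner, Krivelevich, and Kronenberg~\cite{GKK}, and our result shows that they are the only reason for the core to be small. For $d\to\infty$ the $2$-core is rigid. This extends the theorem of Linial and Mosheiff to endomorphisms, and Wang's theorem to the densities at which the graph differs from its $2$-core.

\section{Retracts and short cycles}

This section contains the deterministic part of the argument. We write $e(S)$ for the number of edges spanned by a vertex set $S$, and $e(A,B)$ for the number of edges between disjoint sets $A$ and $B$. The set of vertices with a neighbour in $S$ is $N(S)$. We identify induced subgraphs with their vertex sets.

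We use some standard facts, see~\cite{HN}. A \emph{retraction} of $G$ onto $H$ is a homomorphism $r:G\to H$ that fixes the subgraph $H$ pointwise, and then $H$ is a \emph{retract}. Retracts have the same chromatic number as $G$. A smallest retract is a core and is unique up to isomorphism; it is called \emph{the core of $G$}. The \emph{odd girth} is the length of a shortest odd cycle. If $G$ has odd girth $g$ and maps homomorphically to the cycle $C_g$, then $G$ retracts onto each of its $g$-cycles.

The \emph{$2$-core} of $G$ is its largest subgraph of minimum degree at least $2$. It contains every path joining two of its vertices, and it is a retract whenever it is nonempty. The core of a non-bipartite graph has minimum degree at least $2$, so it lies in the $2$-core.

In the next three lemmas, $G$ is a graph of minimum degree at least $2$ and $r$ is a retraction of $G$ onto $H$.

\begin{lemma}\label{lem:ear}
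Let $W$ be a component of $G-H$, and put $w=|W|$, $b=e(W,H)$ and $A=N(W)\cap H$. Then the following hold:
\begin{itemize}
\item[(a)] every path of length $\ell\ge2$ with both ends in $H$ and all inner vertices in $W$ lies on a cycle of length at most $2\ell$,
\item[(b)] $W$ meets a cycle of length at most $2w+2$,
\item[(c)] $r(W\cup A)$ is a connected subset of $H$ that contains $A$ and has at most $w+b$ vertices.
\end{itemize}
\end{lemma}
\begin{proof}
The image of the path in (a) is a walk of length $\ell$ in $H$ with the same two ends. This walk contains a path between these ends, which closes the required cycle.

For (b) we may assume that $W$ contains no cycle. Take a maximal path in $W$. As all degrees are at least $2$, it extends at both ends into $H$ by two different edges. The result is a cycle or a path of length at most $w+1$, and in the second case we apply (a).

Finally, (c) holds because $W\cup A$ is connected, $|A|\le b$, and $r$ fixes $A$.
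\end{proof}

Denote by $s_\ell=s_\ell(G)$ the number of edges that have an end within distance $\ell$ of a cycle of length at most $4\ell$.

\begin{lemma}\label{lem:boundary}
If $U$ is a union of components of $G-H$, then $e(U,H)\le s_\ell+|U|/\ell$ for every integer $\ell\ge1$.
\end{lemma}
\begin{proof}
Consider the edges $v_0v_1$ with $v_0\in H$ and $v_1\in U$ that are not counted by $s_\ell$. Extend each of them to a non-backtracking walk $(v_0,v_1,\ldots,v_\ell)$. This walk is a path, since otherwise a cycle of length at most $\ell$ would lie within distance $\ell$ of $v_0$. By Lemma~\ref{lem:ear}(a) it does not return to $H$. Hence $\{v_1,\ldots,v_\ell\}$ is an $\ell$-subset of $U$.

It suffices to show that these subsets are pairwise disjoint. Suppose that those of two different edges $v_0v_1$ and $v_0'v_1'$ meet. Then $v_1$ and $v_1'$ are joined inside $U$ by a path of length at most $2\ell-2$. Adding the two edges gives a cycle of length at most $2\ell$ if $v_0=v_0'$, and a path as in Lemma~\ref{lem:ear}(a) of length at most $2\ell$ otherwise. In both cases $v_0v_1$ lies on a cycle of length at most $4\ell$, a contradiction.
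\end{proof}

\begin{lemma}\label{lem:three}
Let $W$, $w$, $b$ be as in Lemma~\ref{lem:ear}. If all vertices of $W$ have degree at least $3$, then there is a set $S\supseteq W$ with $|S|\le 2w+b$ and $e(S)\ge\frac98|S|$.
\end{lemma}
\begin{proof}
Let $Z$ be the set in Lemma~\ref{lem:ear}(c) and $S=W\cup Z$. We have $2e(W)+b\ge3w$ and $w+b\ge|W\cup N(W)|\ge4$. Thus,
\[
e(S)-|S|\ge\big(e(W)+b+|Z|-1\big)-\big(w+|Z|\big)\ge\frac{w+b}2-1\ge\frac{w+b}4\ge\frac{|S|}8.\qedhere
\]
\end{proof}

Small retracts will be handled by a well-known reduction of long paths, compare~\cite{GGH}.

\begin{lemma}\label{lem:sparse}
Let $g\ge3$ be odd and let $J$ be a graph with no odd cycle shorter than $g$. If $e(S)<(1+\frac1{3g})|S|$ for every nonempty $S\subseteq V(J)$, then $J$ has a homomorphism to $C_g$.
\end{lemma}
\begin{proof}
Take a counterexample $J$ of minimum order. It is $2$-connected because $C_g$ is vertex-transitive, and it is not a cycle. Any two vertices of $C_g$, equal or not, are joined by a walk of length $g-1$. Hence $J$ has no path of length $g-1$ whose inner vertices have degree $2$, for we could delete these vertices and extend a homomorphism of the rest.

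Let $J$ have $v$ vertices of degree at least $3$. They divide the edges of $J$ into $j\ge3v/2$ paths, each shorter than $g$. Therefore $|E(J)|-|V(J)|=j-v\ge j/3\ge|E(J)|/(3g)\ge|V(J)|/(3g)$, a contradiction.
\end{proof}

\section{Random regular graphs}

The aim of this section is the following description of the endomorphisms of $G_{n,d}$.

\begin{theorem}\label{thm:regular}
Let $3\le d=d(n)\le n-4$. Then a.a.s.\ $G_{n,d}$ is rigid or retracts onto a shortest odd cycle. More precisely, a.a.s.\ the following hold:
\begin{itemize}
\item[(a)] if $d\ge6$, then $G_{n,d}$ is rigid,
\item[(b)] $G_{n,5}$ is rigid if and only if it is triangle-free or not $3$-colourable,
\item[(c)] $G_{n,4}$ is rigid if and only if it is triangle-free,
\item[(d)] $G_{n,3}$ is rigid if and only if it is triangle-free and does not retract onto a $5$-cycle.
\end{itemize}
In particular, the probability that $G_{n,4}$ is rigid tends to $\eu^{-9/2}$.
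\end{theorem}

Two graphs are \emph{mutually rigid} if both are rigid and neither has a homomorphism to the other.

\begin{corollary}\label{cor:girth}
Fix $d\ge3$ and $g\ge6$. Two independent, uniformly random $d$-regular graphs of girth $g$ on $n$ vertices are a.a.s.\ mutually rigid.
\end{corollary}

We first collect the results from the literature on which we rely. For a $d$-regular graph, let $\lambda$ be the largest absolute value of an adjacency eigenvalue once one copy of $d$ has been removed.

\begin{theorem}\label{thm:known}
The following hold.
\begin{itemize}
\item[(a)] {\rm\cite{Bol,MW,KSV}} For $3\le d\le n-4$, a.a.s.\ $G_{n,d}$ is asymmetric.
\item[(b)] {\rm\cite{Fri,CGJ}} A.a.s.\ $G_{n,d}$ has $\lambda\le2\sqrt{d-1}+o(1)$ if $d\ge3$ is fixed, and $\lambda=O(\sqrt d)$ if $3\le d\le n^{2/3}$.
\item[(c)] {\rm\cite{GIM,BIM}} If $\log^5n\le d\le n/2$, there is a coupling in which a.a.s.\ $G(n,0.9d/n)\subseteq G_{n,d}\subseteq G(n,1.1d/n)$.
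\item[(d)] {\rm\cite{JLR}} For fixed $d$, the numbers of cycles of lengths $k=3,4,\ldots$ converge to independent Poisson variables. The means are $(d-1)^k/(2k)$ in $G_{n,d}$ and $d^k/(2k)$ in $G(n,d/n)$.
\item[(e)] {\rm\cite{SW,Hat}} A.a.s.\ $G_{n,4}$ is $3$-colourable and $G_{n,3}$ has no homomorphism to $C_7$.
\end{itemize}
\end{theorem}

Several steps will be needed again in Section~\ref{sec:binomial}, so we prove them for both models. Throughout, $p=d/n$. The next lemma consists of routine estimates.

\begin{lemma}\label{lem:random}
Let $G$ be $G_{n,d}$ or $G(n,p)$, where $1\le d\le n^{3/5}$ and $n$ is large.
\begin{itemize}
\item[(a)] A given graph $F$ on $V$ with $m\le dn/8$ edges is contained in $G$ with probability at most $(2p)^m$. In particular, $s_\ell(G)$ has bounded expectation if $d$ and $\ell$ are fixed.
\item[(b)] For every $\delta>0$ there is $\gamma>0$ with the following property. If $\sigma=\gamma d^{-1-1/\delta}$ satisfies $\sigma n\to\infty$, then a.a.s.\ $e(S)<(1+\delta)|S|$ whenever $0<|S|\le\sigma n$.
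\item[(c)] There is a constant $C$ such that, if $d\to\infty$, then a.a.s.
\begin{itemize}
\item[(c.1)] $e(S)<d^{0.45}|S|$ whenever $0<|S|\le nd^{-0.56}$,
\item[(c.2)] any two vertices have fewer than $d^{0.4}$ common neighbours,
\item[(c.3)] $e(A,B)\ge p|A||B|/2$ for all disjoint $A,B$ with $|A||B|\ge Cn^2/d$. In particular, independent sets have size $O(n/\sqrt d)$.
\end{itemize}
\end{itemize}
\end{lemma}
\begin{proof}
(a) Only $G_{n,d}$ needs an argument, and we use a standard switching. Let $uv$ be an edge of $F$. In a $d$-regular graph containing $F$, choose an oriented edge $xy$ outside $F$ with $x\notin N(u)\cup\{u\}$ and $y\notin N(v)\cup\{v\}$. There are at least $dn-2m-2d(d+1)\ge dn/2$ choices. Replacing $uv,xy$ by $ux,vy$ gives a $d$-regular graph containing $F-uv$, and each such graph arises at most $d^2$ times. The bound follows by induction on $m$.

Every edge counted by $s_\ell$ lies in a connected subgraph that contains a cycle and has at most $5\ell+1$ edges. Such a subgraph has at least as many edges as vertices, so their expected number is bounded.

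(b) Let $t>1$, and let $s$ satisfy $\eu sp\le t$ and $\lceil ts\rceil\le dn/8$. By (a), the probability that some $s$-set spans at least $ts$ edges is at most
\begin{equation}\label{eq:dense}
\binom ns\Big(\frac{\eu sp}t\Big)^{ts}\le\bigg[\frac{\eu^2d}t\Big(\frac{\eu sp}t\Big)^{t-1}\bigg]^s.
\end{equation}
For $t=1+\delta$, small $\gamma$ and $s\le\sigma n$, the bracket is at most $\frac12(s/\sigma n)^\delta$. Hence the sum over $s$ tends to $0$.

(c) For (c.1) take $t=d^{0.45}$. The bracket in~\eqref{eq:dense} is then at most $\eu^2d(\eu d^{-0.01})^{t-1}=o(1)$. For (c.2) put $\mu=\lceil d^{0.4}\rceil$. By (a), the failure probability is at most $n^2\binom n\mu(2p)^{2\mu}\le n^2(4\eu n^{-1/25})^\mu=o(1)$. In $G_{n,d}$, (c.3) follows from Theorem~\ref{thm:known}(b) and the expander mixing lemma $\big|e(A,B)-p|A||B|\big|\le\lambda\sqrt{|A||B|}$. In $G(n,p)$, Chernoff's inequality bounds the failure probability by $3^n\eu^{-Cn/8}$. For the last assertion, split an independent set into two halves.
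\end{proof}

\subsection{Bounded degree}
We begin by showing that a core of sublinear size is an odd cycle.

\begin{lemma}\label{lem:small}
Let $G$ be $G_{n,d}$ with fixed $d\ge3$, or $G(n,d/n)$ with fixed $d>1$. For every $\eps>0$ there is $\sigma>0$ such that, with probability at least $1-\eps-o(1)$, the graph $G$ is not bipartite and its core is a shortest odd cycle or has more than $\sigma n$ vertices.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:known}(d) there is $g_0$ such that $G$ has odd girth $g\le g_0$ with probability at least $1-\eps-o(1)$. Take $\sigma$ from Lemma~\ref{lem:random}(b) with $\delta=1/(3g_0)$. If the core has at most $\sigma n$ vertices, then it maps to $C_g$ by Lemma~\ref{lem:sparse}, and hence so does $G$.
\end{proof}

\begin{proposition}\label{pr:fixed}
For fixed $d\ge3$, a.a.s.\ $G_{n,d}$ is a core or retracts onto a shortest odd cycle.
\end{proposition}
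\begin{proof}
By Lemma~\ref{lem:small} it suffices to show, for each fixed $\sigma>0$, that a.a.s.\ there is no proper retract $H$ with $|H|>\sigma n$. Let $U=V\setminus H$ and $\ell=\lceil20/\sigma\rceil$. A.a.s.\ $d-\lambda\ge1/10$. The usual eigenvalue bound for cuts and Lemma~\ref{lem:boundary} give
\[
\frac{2|U|}\ell\le(d-\lambda)\frac{|H||U|}n\le e(U,H)\le s_\ell+\frac{|U|}\ell.
\]
Hence $|U|\le\ell s_\ell$, which is a.a.s.\ at most $\log n$ by Lemma~\ref{lem:random}(a). If $U\ne\emptyset$, then Lemma~\ref{lem:three} yields a nonempty set $S$ with $|S|\le(d+2)\log n$ and $e(S)\ge\frac98|S|$. By Lemma~\ref{lem:random}(b), a.a.s.\ no such set exists.
\end{proof}

A first moment computation excludes most odd cycles. The case of the triangle is well known, and we include it because the proof is the same.

\begin{lemma}\label{lem:nomap}
For fixed $d$, a.a.s.\ $G_{n,d}$ has no homomorphism to $C_3$ if $d\ge6$, and none to $C_5$ if $d\ge4$.
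\end{lemma}
\begin{proof}
We may work in the pairing model, which produces a simple graph with probability bounded away from zero~\cite{JLR}. A homomorphism to $C_g$ determines a distribution $\pi$ on the vertices of $C_g$ and a symmetric distribution $m$ on its $2g$ arcs with marginals $\pi$. There are polynomially many such pairs. By Stirling's formula, the expected number of homomorphisms with given $(\pi,m)$ is at most $n^{O(1)}\eu^{n\psi}$, where, with $h$ denoting entropy,
\[
\psi=\frac d2h(m)-(d-1)h(\pi)=\frac d2\sum_{(x,y)}m_{xy}\log\frac{(\pi_x\pi_y)^{1-1/d}}{m_{xy}}.
\]
All sums run over the arcs. By Jensen's inequality, $\psi\le\frac d2\log\Phi_d(\pi)$ with $\Phi_d(\pi)=\sum(\pi_x\pi_y)^{1-1/d}$. As $\Phi_d(\pi)$ is continuous in $\pi$ and non-increasing in $d$, it suffices to check $\Phi_6<1$ for $C_3$ and $\Phi_4<1$ for $C_5$.

For $C_3$ we have $\sum\pi_x\pi_y\le2/3$, so concavity gives $\Phi_6\le6\cdot9^{-5/6}<1$. For $C_5$, the Cauchy--Schwarz inequality gives $\Phi_4^2\le\big(\sum\pi_x\pi_y\big)\big(\sum\sqrt{\pi_x\pi_y}\big)$. The first factor is at most $1/2$ by the Motzkin--Straus inequality. The second is at most $\sum(\pi_x+\pi_y)/2=2$, with equality only for uniform $\pi$, and then the first factor is $2/5$.
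\end{proof}

\subsection{Growing degree}
When the degree grows, paths of length two are enough. We use the familiar fact that a retraction $r$ onto $H$ satisfies
\begin{equation}\label{eq:nested}
N(u)\cap H\subseteq N(r(u))\qquad\text{for all }u\notin H.
\end{equation}

\begin{proposition}\label{pr:growing}
Let $G$ be $G_{n,d}$ or $G(n,p)$, where $d\to\infty$ and $d\le n^{3/5}$. Then a.a.s.\ every retract $H$ misses at most $2Cn/d$ vertices, and each of these has fewer than $d^{0.4}$ neighbours in $H$. In particular, a.a.s.\ $G_{n,d}$ is a core.
\end{proposition}
\begin{proof}
Assume (c.1)--(c.3) of Lemma~\ref{lem:random}, and let $U=V\setminus H$ be nonempty. The claim about neighbours follows from~\eqref{eq:nested} and (c.2). By (c.3) we have $\chi(H)=\chi(G)=\Omega(\sqrt d)$, so $H$ has a subgraph of minimum degree at least $2d^{0.45}$. Hence $|H|>nd^{-0.56}$ by (c.1), and
\[
e(U,H)<d^{0.4}|U|<p|H||U|/2.
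\]
Now (c.3) forces $|H||U|<Cn^2/d$. This gives first $|U|=o(n)$, and then $|U|\le2Cn/d$. If $G$ is regular, then also $e(U)\ge(d-d^{0.4})|U|/2$, which contradicts (c.1).
\end{proof}

\begin{proposition}\label{pr:dense}
Let $G$ be $G_{n,d}$ or $G(n,p)$, where $n^{3/5}\le d\le n-n^{1/10}$. Then a.a.s.\ $G$ is a core.
\end{proposition}
\begin{proof}
Let $G'$ be $G$ if $p\le1/2$, and the complement of $G$ otherwise. It belongs to the same model as $G$, with some $\rho\le1/2$ in the place of $p$. By Theorem~\ref{thm:known}(c) we may assume $G_-\subseteq G'\subseteq G_+$, where $G_-=G(n,0.9\rho)$ and $G_+=G(n,1.1\rho)$. Put $a=\lceil5\log n/p\rceil$. A union bound over the independent sets of $G_-$ or the cliques of $G_+$, respectively, shows that a.a.s.\ independent sets of $G$ have at most $a$ vertices. Our assumption on $d$ implies
\begin{equation}\label{eq:room}
a\log n=o(\rho n).
\end{equation}

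A \emph{configuration} consists of distinct vertices $u_1,x_1,\ldots,u_k,x_k$ and a set $Y$ avoiding them, such that
\[
1\le k\le\frac n{2a}\ \text{ and }\ |Y|\ge n-ak,\qquad\text{or}\qquad k=|Y|=\Big\lfloor\frac n{4a}\Big\rfloor.
\]

\noindent\emph{Claim:} A.a.s.\ every configuration has an index $i$ with $N_G(u_i)\cap Y\not\subseteq N_G(x_i)$.

\noindent\emph{Proof of the claim.} The statement is invariant under complementation, by exchanging each $u_i$ with $x_i$. So we prove it for $G'$. Fix a configuration and put $M=k|Y|$. The number of pairs $(i,y)$ with $y\in Y$ and $u_iy\in E(G_-)$ is binomial with mean $0.9\rho M$. The number of those with $u_iy,x_iy\in E(G_+)$ is binomial with mean $1.21\rho^2M\le0.605\rho M$. By Chernoff's inequality, the first number exceeds the second except with probability $\eu^{-\Omega(\rho M)}$, and then the configuration has the required index. For given $k$, there are at most $n^{2k}(n+1)^{ak}$ configurations of the first kind and $n^{3k}$ of the second. By~\eqref{eq:room} both numbers are $\eu^{o(\rho M)}$, uniformly in $k$. A union bound proves the claim.

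Suppose that $r$ is a retraction onto $H\ne V$, and let $R=r(V\setminus H)$. For $x\in R$ choose $u(x)\notin H$ with $r(u(x))=x$. The fibres of $r$ are independent, so $|H\setminus R|\ge n-a|R|$. If $|R|\le n/(2a)$, then the pairs $u(x),x$ and the set $Y=H\setminus R$ form a configuration. Otherwise we take two disjoint subsets of $R$ of size $\lfloor n/(4a)\rfloor$, one for the pairs and one for $Y$. In both cases~\eqref{eq:nested} contradicts the claim.
\end{proof}

It remains to treat complements of sparse graphs. For complements of triangle-free graphs there is a Hall-type criterion of Hell and Ne\v{s}et\v{r}il~\cite{HN92}, which was applied to regular graphs in~\cite{KP}. We adapt that argument to allow triangles.

\begin{proposition}\label{pr:complement}
If $3\le d\le n^{1/10}$, then a.a.s.\ the complement of $F=G_{n,d}$ is a core.
\end{proposition}
\begin{proof}
Adjacency refers to $F$ throughout the proof. We apply Lemma~\ref{lem:random}(b) with $\delta=1/4$, so that $\sigma=\gamma d^{-5}$. In particular, we may assume that no edge lies in two triangles.

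Let $r$ be a retraction of the complement onto $H\ne V$, and let $R=r(V\setminus H)$. The fibres of $r$ are cliques, and the fibres of two adjacent vertices of $H$ are completely joined. Since $F$ contains no $K_4$, the set $R$ is independent. For $x\in R$ put $B_x=r^{-1}(x)\cup(N(x)\cap H)$ and pick $u\in r^{-1}(x)\setminus\{x\}$. Every vertex of $B_x\setminus\{x,u\}$ is a common neighbour of $x$ and $u$. Hence $B_x$ is an edge or a triangle.

Let $\tau\le|R|$ be the number of $x$ for which $B_x$ is a triangle. The edges opposite to $x$ in these triangles are distinct and avoid $R$. The set $S=R\cup N(R)$ is the union of the sets $B_x$. Therefore
\[
|S|\le2|R|+\tau\le3|R|\qquad\text{and}\qquad e(S)\ge d|R|+\tau\ge\tfrac43|S|.
\]
By passing to subsequences, we are left with two cases.

\emph{Case 1: $d$ is fixed.} We have $|S|>\sigma n$, so $|R|=\Omega(n)$. A.a.s.\ $F$ has at most $\log n$ triangles, and thus $|N(R)|\le|R|+\tau=(1+o(1))|R|$. On the other hand, $|R|\le n/2$ because $R$ is independent. Writing $A_F$ for the adjacency matrix, we get
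\[
(d|R|)^2\le|N(R)|\,\|A_F\mathbf 1_R\|^2\le|N(R)|\,|R|\,\frac{d^2+\lambda^2}2.
\]
This is a contradiction, since $\lambda$ is a.a.s.\ bounded away from $d$.

\emph{Case 2: $d\to\infty$.} As $e(S)\ge d|S|/3$, property (c.1) gives $|R|\ge|S|/3>nd^{-0.56}/3$. There is no edge between $R$ and $V\setminus S$, so $|V\setminus S|=o(n)$ by (c.3). Then $R$ is an independent set of size at least $n/4$, which contradicts (c.3).
\end{proof}

All degrees are now covered.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:regular}.}
By Theorem~\ref{thm:known}(a), a.a.s.\ $G_{n,d}$ is rigid if and only if it is a core. By passing to subsequences we may assume that $d$ is fixed, or that one of Propositions~\ref{pr:growing}, \ref{pr:dense} and~\ref{pr:complement} applies, the last one with $n-1-d$ in the place of $d$. In these three cases $G_{n,d}$ is a.a.s.\ a core.

For fixed $d$ the dichotomy is Proposition~\ref{pr:fixed}. Every odd cycle maps to all shorter ones. Hence, by Lemma~\ref{lem:nomap} and Theorem~\ref{thm:known}(e), a.a.s.\ no odd cycle is a retract if $d\ge6$, only $C_3$ can be one if $d\in\{4,5\}$, and only $C_3$ or $C_5$ if $d=3$. A graph retracts onto a triangle exactly if it contains one and is $3$-colourable. The latter holds a.a.s.\ for $d=4$ by Theorem~\ref{thm:known}(e), and for $d=3$ by Brooks' theorem. This proves (a)--(d). By Theorem~\ref{thm:known}(d), $G_{n,4}$ is triangle-free with limiting probability $\eu^{-27/6}$. \hfill\qed

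\medskip
\noindent{\bf Proof of Corollary~\ref{cor:girth}.}
The probability that $G_{n,d}$ has girth $g$ tends to a positive limit, so its a.a.s.\ properties carry over to our two graphs $G$ and $G'$. Thus a.a.s.\ both are rigid and neither maps to $C_7$. By Lemmas~\ref{lem:random}(b) and~\ref{lem:sparse}, there is $\sigma>0$ such that a.a.s.\ all subgraphs of $G'$ on at most $\sigma n$ vertices map to $C_7$. By symmetry, it remains to exclude homomorphisms $f:G\to G'$ that take more than $\sigma n$ values.

Fix $G'$ and generate $G$ by the pairing model. Let $f$ be a map with fibre sizes $n_x$, and put $Q=\prod_x(n_x/n)^{n_x}$. To build a pairing for which $f$ is a homomorphism, we first choose for each of the $dn$ points the image of its partner, in at most $d^{dn}$ ways. If $m_{xy}$ points with image $x$ have chosen $y$, then the number of matching pairings is at most
\[
\prod_{x,y}(m_{xy}!)^{1/2}\le\prod_x(dn_x)^{dn_x/2}.
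\]
There are at least $(dn/\eu)^{dn/2}$ pairings in total, so $f$ is a homomorphism with probability at most $\eu^{O(n)}Q^{d/2}$. There are at most $4^n$ sequences $(n_x)$, and at most $1/Q$ maps for each of them. Finally, at least $\sigma n/2$ nonempty fibres have size at most $2/\sigma$, so $Q\le\eu^{-\Omega(n\log n)}$. As $d/2>1$, the expected number of such homomorphisms tends to $0$. \hfill\qed

\section{Binomial random graphs}\label{sec:binomial}

A sparse binomial graph has leaves, so it is not a core. The following theorem identifies its core.

\begin{theorem}\label{thm:binomial}
Let $G=G(n,d/n)$ and let $K$ be its $2$-core.
\begin{itemize}
\item[(a)] Let $d>1$ be fixed. For every $\eps>0$ there is $M$ such that, for large $n$, with probability at least $1-\eps$ the core of $G$ is a shortest odd cycle or arises from $K$ by deleting at most $M$ vertices.
\item[(b)] If $d\to\infty$ and $d\le n/2$, then a.a.s.\ $K$ is rigid and is the core of $G$.
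\end{itemize}
\end{theorem}

\begin{remark}
The bound $M$ has to depend on $\eps$, and (b) fails for fixed $d$. Indeed, for each $k$, with probability bounded away from zero $G$ has at least $k$ components that are $4$-cycles.

For $1<d\le4$, both alternatives in (a) have probability bounded away from zero. On the one hand, $G$ is a.a.s.\ $3$-colourable~\cite{AM} and may contain a triangle. On the other hand, there is an odd $g=g(d)$ such that a.a.s.\ $G$ has no homomorphism to $C_g$~\cite{GKK}, and the odd girth may exceed $g$.
\end{remark}

For fixed $d>1$, let $\beta\in(0,1)$ be the solution of $1-\beta=\eu^{-d\beta}$. Part (a) of the next theorem is classical, see~\cite{JLR}. Part (b) is a special case of~\cite[Theorem 3.9]{BJR} and goes back to Luczak and McDiarmid~\cite{LMc}.

\begin{theorem}\label{thm:giant}
Let $d>1$ be fixed.
\begin{itemize}
\item[(a)] A.a.s.\ $G$ has a giant component with $(\beta+o(1))n$ vertices, all other components have $o(n)$ vertices, and $K$ has $\Omega(n)$ vertices inside the giant component and $o(n)$ outside.
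\item[(b)] For every $\eta>0$ there is $\xi>0$ such that a.a.s.\ the deletion of any at most $\xi n$ vertices and $\xi n$ edges leaves a component with at least $(\beta-\eta)n$ vertices.
\end{itemize}
\end{theorem}

The new difficulty is that $K$ contains long paths of vertices of degree $2$, to which Lemma~\ref{lem:three} does not apply. We show that such paths are too rare to be accompanied by an image of the same size. Given $\eta>0$, call a tree $T\subseteq K$ on $j$ vertices \emph{thin} if
\begin{itemize}
\item[(1)] $V(T)$ spans an edge of $G$ that is not in $T$,
\item[(2)] $T$ has at most $\eta j$ leaves,
\item[(3)] there is a set $W$ with $|W|\ge(\frac12-\eta)j$, equal to $V(T)$ or to the vertex set of a component of $T$ minus an edge, such that all but at most $\eta j$ vertices of $W$ have degree $2$ both in $T$ and in $K$.
\end{itemize}

\begin{lemma}\label{lem:thin}
For fixed $d>1$ there are $\eta,\xi>0$ with the following property. For every $\eps>0$ there is $j_0$ such that, with probability at least $1-\eps-o(1)$, no thin tree has between $j_0$ and $\xi n$ vertices.
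\end{lemma}
\begin{proof}
Put $x=d\beta/2$. Then $\beta=1-\eu^{-2x}$, and so
\[
d\,\eu^{-d\beta/2}=\frac{2x\,\eu^{-x}}{1-\eu^{-2x}}=\frac x{\sinh x}<1.
\]
Hence we can choose $0<\eta<\min\{\beta,1/4\}$ so small that
\[
q:=(\eu/\eta)^{3\eta}\,d\,\exp\big(-d(\beta-\eta)(\tfrac12-2\eta)\big)<1
\]
and that a.a.s.\ $K$ has more than $2\eta n$ vertices in the giant component. Take $\xi$ from Theorem~\ref{thm:giant}(b).

Assume that the conclusions of Theorem~\ref{thm:giant} hold, and let $T$ be a thin tree with $j\le\xi n$ vertices. Let $B$ be the set of vertices of $W$ that have degree $2$ in $T$ and in $K$, so that $|B|\ge(\frac12-2\eta)j$. The largest component $L$ of $G-V(T)$ has at least $(\beta-\eta)n$ vertices, and therefore it meets $K$. An edge from $v\in B$ to $L$ would lie on a path joining two vertices of $K$. It would thus be a third edge of $K$ at $v$. Consequently,
\begin{equation}\label{eq:avoid}
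|L|\ge(\beta-\eta)n\qquad\text{and}\qquad e(B,L)=0.
\end{equation}

We bound the expected number of choices of $T$, $B$ and the edge in (1) for which~\eqref{eq:avoid} holds. A tree rooted at a leaf is determined up to isomorphism by the $2j-2$ up and down steps of a depth-first traversal. By (2) the direction changes at most $2\eta j$ times, so there are at most $\sum_{i\le2\eta j}\binom{2j}i\le(\eu/\eta)^{2\eta j}$ isomorphism types. There are at most $j^2$ choices for the additional edge, $2j$ for $W$, and $(\eu/\eta)^{\eta j}$ for $W\setminus B$. The vertices can be placed in at most $n^j$ ways, and the $j$ edges are present with probability $(d/n)^j$.

The set $L$ depends only on $G-V(T)$. Hence, independently of the edges inside $V(T)$, the event~\eqref{eq:avoid} has probability at most $\exp(-d(\beta-\eta)|B|)$. The expected number is therefore at most $2j^3q^j$, and we choose $j_0$ with $\sum_{j\ge j_0}2j^3q^j\le\eps$.
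\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:binomial}.}
Let $r$ be a retraction of $G$ onto its core $H$. A.a.s.\ $G$ is not bipartite, so $H\subseteq K$ and $r$ restricts to a retraction of $K$. We apply Lemmas~\ref{lem:ear} and~\ref{lem:boundary} to $K$, noting that $s_\ell(K)\le s_\ell(G)$. Put $U=V(K)\setminus H$.

(a) We will discard four events, each of probability at most $\eps+o(1)$. This suffices because $\eps$ is arbitrary. By Lemma~\ref{lem:small} we may assume that $|H|>\sigma n$.

\smallskip
\noindent\emph{Claim 1:} For every fixed $\theta$ with $0<\theta\le\sigma$, we may assume that $|U|<\theta n$.

\noindent\emph{Proof of the claim.} Suppose that $|U|\ge\theta n$, and delete from $G$ all edges between $U$ and $H$. Since $K$ contains all paths between its vertices, no component of the resulting graph meets both $U$ and $H$. Each of these two sets has at least $(\theta-o(1))n$ vertices in the giant component of $G$. So every new component has at most $(\beta-\theta+o(1))n$ vertices. By Lemmas~\ref{lem:boundary} and~\ref{lem:random}(a), for any fixed $\ell$ we have a.a.s.\ deleted at most $2n/\ell$ edges. For large $\ell$, Theorem~\ref{thm:giant}(b) shows that all this has probability $o(1)$.

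\smallskip
Take $\eta,\xi,j_0$ from Lemma~\ref{lem:thin} and assume its conclusion. Put $\delta=\eta/10$ and $\ell=\lceil2/\delta\rceil$. By Markov's inequality we can choose a constant $w_0\ge\max\{j_0,1/\delta\}$ such that $s_\ell(G)\le\delta w_0/2$ with probability at least $1-\eps$, and we assume this as well. By Claim~1 and Lemma~\ref{lem:random}(b), we may also assume that $3|U|\le\xi n$ and that $e(S)\le(1+\delta)|S|$ for all $S\subseteq U$.

\smallskip
\noindent\emph{Claim 2:} Every component $W$ of $K-H$ has fewer than $w_0$ vertices.

\noindent\emph{Proof of the claim.} Suppose that $w=|W|\ge w_0$. By Lemma~\ref{lem:boundary} we have $b:=e(W,H)\le\delta w$. Let $T_1$ be a spanning tree of $W$. It misses at most $\delta w+1\le2\delta w$ edges inside $W$. So at most $5\delta w$ vertices of $W$ have different degrees in $T_1$ and in $K$, and these include the leaves of $T_1$. A tree has fewer vertices of degree at least $3$ than leaves. Hence all but at most $10\delta w=\eta w$ vertices of $W$ have degree $2$ both in $T_1$ and in $K$.

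If $b=0$, put $T=T_1$. Otherwise let $A=N(W)\cap H$. By Lemma~\ref{lem:ear}(c), $H$ contains a tree $T_2\supseteq A$ with at most $w+b$ vertices, and by pruning we may assume that all its leaves are in $A$. Let $T$ consist of $T_1$, $T_2$ and one edge between $W$ and $A$.

In both cases $T\subseteq K$ is a tree with $j$ vertices, where $w\le j\le(2+\delta)w$, and it has at most $6\delta w$ leaves. Thus (2) and (3) hold. If $b\ge2$, then a second edge between $W$ and $A$ gives (1). If $b\le1$, then $2e(W)\ge2w-1$, so $e(W)\ge w$ and (1) holds again. Therefore $T$ is thin and $j_0\le j\le\xi n$, a contradiction.

\smallskip
By Claim~2 and Lemma~\ref{lem:ear}(b), every component of $K-H$ meets a cycle of length at most $2w_0$. Hence $|U|\le w_0X$, where $X$ is the number of vertices on such cycles. As $X$ has bounded expectation, Markov's inequality finishes the proof of (a).

(b) A.a.s.\ $K$ is asymmetric. For $d\le n^{1/3}$ this is the main theorem of~\cite{LM}. For larger $d$ we have a.a.s.\ $K=G$, which is asymmetric by~\cite{Wri}. So we only have to show that $U=\emptyset$, and by Proposition~\ref{pr:dense} we may assume that $d\le n^{3/5}$.

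Suppose that some component $W$ of $G-H$ meets $K$, and let $w=|W|$. By Proposition~\ref{pr:growing} we may assume that $w\le n/8$ and that at most $d^{0.4}w$ edges leave $W$. By Lemma~\ref{lem:ear}(b), applied to a component of $K-H$ inside $W$, the set $W$ meets a cycle of length at most $2w+2$. Hence $W$ is contained in a connected unicyclic subgraph $J$ with $j\le4w$ vertices, and $e(W,V\setminus V(J))\le d^{0.4}w$.

There are at most $j^j$ connected unicyclic graphs on $j$ labelled vertices. So the expected number of such subgraphs of $G$ is at most $\binom njj^jp^j\le(\eu d)^j$, and each offers at most $2^j$ choices for $W$. The variable $e(W,V\setminus V(J))$ is independent of the edges of $J$, and it is binomial with mean at least $dw/2$. By Chernoff's inequality it is at most $d^{0.4}w\le dw/4$ with probability at most $\eu^{-dw/16}$. Thus the probability that such a pair $(J,W)$ exists is at most
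\[
\sum_{w\ge1}4w\,(2\eu d)^{4w}\,\eu^{-dw/16},
\]
which tends to $0$ as $d\to\infty$. \hfill\qed

\section{Conclusions}

We have seen that the core of a random graph is either an odd cycle or essentially the whole $2$-core. What is left is to decide how often the odd cycle occurs, and this is a colouring problem. By Theorem~\ref{thm:regular}, the limiting probability that $G_{n,5}$ is rigid equals $\eu^{-32/3}$ provided that $G_{n,5}$ is a.a.s.\ $3$-colourable; see~\cite{DKK} for a conditional result in this direction. For cubic graphs the probability lies asymptotically between $\eu^{-68/15}$ and $\eu^{-4/3}$. The lower value is the limit if the following random variant of Ne\v{s}et\v{r}il's pentagon problem has a positive answer, compare~\cite{Hat}.

\begin{question}
Does a random triangle-free cubic graph a.a.s.\ admit a homomorphism to $C_5$?
\end{question}

In the binomial model, our proof shows that the vertices of the $2$-core that are missing from a large core lie close to short cycles. This suggests that their number is governed by the Poisson limit of these cycles and their neighbourhoods.

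\begin{conjecture}
Let $d$ be a constant for which $G(n,d/n)$ is a.a.s.\ not $3$-colourable. Then the difference between the orders of its $2$-core and its core converges in distribution.
\end{conjecture}

\end{document}
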